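\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\qed}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\case}[1]{\par\vspace{2mm}{\bf #1}}
\newcommand{\F}{{\cal F}}
\newcommand{\HH}{{\cal H}}

\begin{document}

\begin{center}
{\bf\LARGE Hamiltonian Paths and Cycles in the Square of a Graph: The Case of $k$-Connected Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
A graph $G$ has the {\em $\F_m$ property} if, for all distinct vertices $x_1,\dots,x_m$, its square $G^2$ has a hamiltonian path with ends $x_1,x_2$ that uses distinct edges of $G$ at $x_3,\dots,x_m$. It has the {\em $\HH_m$ property} if $G^2$ always has a hamiltonian cycle that uses distinct edges of $G$ at all of $x_1,\dots,x_m$. By work of Chia, Ekstein and Fleischner, $2$-connected graphs have the $\F_4$ and $\HH_4$ properties. We determine the corresponding bound for every connectivity: each $k$-connected graph with $k\ge 2$ and at least $2k$ vertices has the $\F_{2k}$ and $\HH_{2k}$ properties (Theorem \ref{main}). For every $k$, both statements become false if $2k$ is replaced by $2k+1$.
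\end{abstract}

\section{Introduction and History}

Our terminology follows \cite{bm}. Graphs are finite and simple, while auxiliary multigraphs may have loops and parallel edges. Two distinct vertices are adjacent in the {\em square} $G^2$ if their distance in $G$ is at most two.

In 1974 Fleischner published his proof that the square of a $2$-connected graph is hamiltonian, \cite{fle1,fle2}. Chartrand, Hobbs, Jung, Kapoor and Nash-Williams deduced that it is hamiltonian connected, \cite{chjkn}. To combine such cycles and paths at cutvertices, one needs them to use edges of $G$ itself at prescribed vertices. Results of this kind, among them the $\F_3$ property of $2$-connected graphs, were obtained by Fleischner in 1976, \cite{fle3}.

Motivated by a problem of Chia, Ong and Tan, \cite{cot}, Chia, Ekstein and Fleischner proved the $\F_4$ property for $2$-connected $DT$-graphs (graphs in which each edge has an end of degree two), \cite{cef}. Fleischner and Chia extended this to all $2$-connected graphs, \cite{fc}. Ekstein and Fleischner then established the $\HH_4$ property, \cite{ef1}, and used both theorems to describe the block-cutvertex structures that force a hamiltonian or hamiltonian connected square, \cite{ef2}. A $2$-connected graph need not have the $\F_5$ or the $\HH_5$ property, \cite{fc,ef1}.

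It is natural to ask how many vertices can be prescribed in a $k$-connected graph. We are not aware of an earlier result on this question for $k\ge3$. We show that the answer is exactly $2k$, for paths as well as for cycles. The case $k=2$ is quoted from \cite{fc,ef1}. The proof for $k\geq 3$ does not depend on that case, and does not reprove it.

Several of our tools come from the short proofs of Fleischner's theorem. Lemma \ref{riha}(i) is a version of a lemma of \v{R}\'{\i}ha, \cite{rih} (see also \cite[Section 10.3]{die}). Reading a hamiltonian cycle of $G^2$ from an Euler tour after correcting parities along paths, as in Lemma \ref{euler}, follows Georgakopoulos, \cite{geo}; see also \cite{mr,agrt}. In Lemma \ref{extend} we treat cycles first and the remaining forest afterwards, in the spirit of Fleischner's $EPS$-graphs, \cite{fle1}. The main new step is Lemma \ref{ports}, which controls where the paths covering a component are attached to the rest of the graph.

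\section{Preliminary Discussion}

A {\em $uv$-path} is a path with ends $u$ and $v$. A path with one vertex is regarded as having two ends, both at that vertex.

\begin{define}
A graph $G$ has the $\F_m$ property $(m\ge3)$ if, for any distinct vertices $x_1,\dots,x_m$, some hamiltonian $x_1x_2$-path of $G^2$ contains distinct edges $x_iy_i\in E(G)$, $i=3,\dots,m$. It has the $\HH_m$ property if, for any distinct vertices $x_1,\dots,x_m$, some hamiltonian cycle of $G^2$ contains distinct edges $x_iy_i\in E(G)$, $i=1,\dots,m$.
\end{define}

We call a graph a {\em block} if it is $K_2$ or $2$-connected. If a connected graph has a cutvertex, an {\em endblock} $L$ is a block of it containing exactly one cutvertex $c_L$. The {\em interior} of $L$ is $L^\circ=V(L)-\{c_L\}$. For a vertex set $Y$, the set of vertices outside $Y$ with a neighbor in $Y$ is denoted by $N(Y)$. We write $L+pq$ for $L$ with the edge $pq$ added if it is absent.

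Besides Menger's theorem we use the following results.

\begin{theorem}\label{two}
(\cite{fc}, \cite{ef1}) Every $2$-connected graph with at least four vertices has the $\F_4$ property and the $\HH_4$ property.
\end{theorem}

\begin{theorem}\label{dirac}
(Dirac \cite{dir}) Let $G$ be $k$-connected, $k\ge2$.

(i) If $U\subseteq V(G)$ and $v\notin U$, then there are $\min\{k,|U|\}$ paths from $v$ to $U$ which pairwise share only $v$ and meet $U$ only in their last vertices.

(ii) Any $k$ vertices of $G$ lie on a common cycle.
\end{theorem}

\begin{theorem}\label{ore}
(Ore \cite{ore}) A graph with $n\ge3$ vertices and minimum degree at least $(n+1)/2$ is hamiltonian connected.
\end{theorem}

The first lemma provides paths that contain the whole neighborhood of one of their vertices.

\begin{support}\label{riha}
(i) Let $L$ be a connected graph, let $p\ne q$ be vertices such that $L+pq$ is a block, and let $c\in V(L)$. Then $L$ has a $pq$-path $P$ containing a vertex $b\ne c$ with $N_L(b)\subseteq V(P)$.

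(ii) Let $p,q,c$ be distinct vertices of a $2$-connected graph $L$. Then $L$ has a $pq$-path $P$ such that each component of $P-c$ contains a vertex $b$ with $N_L(b)\subseteq V(P)\cup\{c\}$.
\end{support}

\pf (i) There is a $pq$-path in $L$ through $c$; if $c\notin\{p,q\}$, apply Theorem \ref{dirac}(i) in $L+pq$. If this path is spanning, we are done. Otherwise choose a $pq$-path $P_0$ and a component $K$ of $L-V(P_0)$ with $c\notin V(K)$ so that $K$ is as small as possible.

Since $L+pq$ is $2$-connected, $K$ has two neighbors on $P_0$. Take two with no further neighbor of $K$ between them, and replace the part of $P_0$ between them by a path through $K$. The resulting path $P$ contains $N(V(K))$ and a vertex $b$ of $K$. A component of $K-V(P)$ would be a component of $L-V(P)$, contrary to the choice of $K$. Hence $V(K)\subseteq V(P)$, and $b$ is as required.

(ii) Put $L'=(L-c)+pq$, and let $B$ be the block of $L'$ containing $pq$. The graph $L[V(B)]$ is connected, because $L-c$ has a $pq$-path and every such path lies in $B$. If $B$ contains at most one cutvertex of $L'$, apply (i) to $L[V(B)]$ so that $b$ is not such a cutvertex. This gives the required path.

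Otherwise let $v_1,v_2$ be two cutvertices of $L'$ in $B$. There are two disjoint paths in $B$ from $\{p,q\}$ to $\{v_1,v_2\}$, and they do not use the edge $pq$. For $i=1,2$, choose an endblock $E_i$ of $L'$ in a branch at $v_i$ that does not contain $B$. As $L$ is $2$-connected, $c$ has a neighbor $e_i\in E_i^\circ$. Continue the path ending at $v_i$ to $c_{E_i}$, and from there to $e_i$ by a path given by (i), with $b_i\in E_i^\circ$. Joining $e_1$ and $e_2$ to $c$ gives $P$. \qed

A {\em path system} in $H^2$ is a family of disjoint paths of $H^2$. We say that the vertices of a set $R$ have {\em own edges} in the system if the system contains distinct edges $e_v\in E(H)$, $v\in R$, with $e_v$ incident to $v$. We shall often use the following fact.

\vspace{2mm}\noindent
{\bf Observation (*):} {\em If a path $P$ of $H$ is part of a path system and $b\in V(P)$, then every vertex of $P$ other than $b$ can take as its own edge the edge of $P$ leading from it towards $b$.}

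\begin{support}\label{extend}
Let $H$ be a connected graph and let ${\cal P}$ be a path system in $H^2$ with vertex set $W$, $|W|\ge2$. Suppose that

(a) the vertices of $W$ with a neighbor outside $W$ have own edges, and

(b) if $H$ has a cutvertex, then $W$ meets the interior of every endblock of $H$ with at most one exception.

\noindent Then $H^2$ has a spanning path system whose paths have the same pairs of ends as those of ${\cal P}$.
\end{support}

\pf We insert the missing vertices step by step, writing $W$ for the current vertex set. We maintain a set $R\subseteq W$ of vertices with own edges, and a set of {\em attachments}. An attachment is an edge of $H$ from $V(H)-W$ to $R$, except that one attachment may instead join a vertex of $V(H)-W$ to an auxiliary vertex $\rho$. If $a(Y)$ denotes the number of attachments with an end in $Y$, we require
\begin{equation}\label{inv}
a(Y)+|N_H(Y)-W|\ge2\qquad\mbox{for all nonempty } Y\subseteq V(H)-W .
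\end{equation}

Initially $R$ is the set in (a), and all edges leaving $W$ are attachments. If there is an exception in (b), we also join one vertex of its interior to $\rho$. Then (\ref{inv}) is clear when $|N_H(Y)|\ge2$. If $N_H(Y)=\{v\}$, then $v$ is a cutvertex because $|W|\geq2$. So $Y$ contains the interior of an endblock, which must be the exception in (b), and (\ref{inv}) holds again.

Suppose that $W\ne V(H)$. For each component $K$ of $H-W$, we use (\ref{inv}) to select the following attachments, and we discard all others:
\begin{itemize}
\item two attachments, if $K$ is a single vertex;
\item two attachments at different vertices of $K$, if $K$ is a block (apply (\ref{inv}) to $V(K)$, and then to $V(K)$ without the end of the first attachment);
\item one attachment in the interior of each endblock of $K$, if $K$ has a cutvertex.
\end{itemize}
Condition (\ref{inv}) survives. Indeed, it suffices to consider $Y\subseteq V(K)$. If $Y=V(K)$, then $a(Y)\ge2$. If $Y$ has exactly one neighbor $v$ in $K$, then $Y$ is a union of components of $K-v$, and $a(Y)\ge1$.

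Let $J$ be the bipartite multigraph formed by the attachments, with the components of $H-W$ on one side and $R\cup\{\rho\}$ on the other. Each component of $H-W$ has degree at least two in $J$.

\case{(1)} {\em $J$ has a cycle} $v_1K_1v_2\dots v_tK_tv_{t+1}$, where $t\ge1$ and $v_{t+1}=v_1$. The cycle avoids $\rho$. Let its attachments at $K_i$ be $v_ip_i$ and $q_iv_{i+1}$. Then $K_i$ has a $p_iq_i$-path $P_i$ with a vertex $b_i$ such that $N_{K_i}(b_i)\subseteq V(P_i)$. This is trivial if $K_i$ is a vertex, and it is Lemma \ref{riha}(i) if $K_i$ is a block. Otherwise, apply that lemma in the endblock $L$ with $p_i\in L^\circ$ to get a $p_ic_L$-path with $b_i\in L^\circ$, and continue to $q_i$.

Replace the own edge $v_1w$ of $v_1$ by $v_1P_1P_2\dots P_tw$, which is a path of $H^2$. Give $v_1$ the own edge $v_1p_1$. Add all new vertices other than $b_1,\dots,b_t$ to $R$, using Observation (*).

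\case{(2)} {\em $J$ is a forest.} A nontrivial tree of $J$ has two leaves, so some $v\in R$ is incident to exactly one attachment $vv'$. Replace the own edge $vw$ of $v$ by the path $vv'w$. Give $v'$ the own edge $vv'$, and replace $v$ by $v'$ in $R$.

\vspace{2mm}
In either case, keep the attachments at vertices that are still missing, and add all edges between missing vertices and newly inserted ones. The added edges end in the new set $R$, since no $b_i$ has a missing neighbor. Every vertex lost from $N_H(Y)-W$ supplies a new attachment at $Y$. Thus (\ref{inv}) is preserved, and we can continue until $W=V(H)$. \qed

Next we describe how a hamiltonian cycle will be assembled. Let ${\cal Q}$ be a nonempty family of disjoint directed paths of a graph $G$, and let $U$ be their vertex set. A {\em link} is a path of $G^2$ disjoint from $U$, together with an {\em anchor} for each of its two ends; an anchor is a vertex of $U$ adjacent in $G$ to that end. The two anchors may coincide. To {\em enter} $Q\in{\cal Q}$ {\em from $u$} is to choose a vertex $u$ on another path of ${\cal Q}$ that is adjacent in $G$ to the first vertex of $Q$. Each path is entered at most once.

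Given links and entries, the {\em quotient} is the following multigraph with vertex set ${\cal Q}$. Each link gives an edge between the paths containing its anchors. Each path $Q$ entered from a vertex $u$ gives an edge between $Q$ and the path containing $u$.

\begin{support}\label{euler}
Let $|V(G)|\ge3$. Suppose that $V(G)-U$ is partitioned into links, and that the quotient is connected and has even degrees. Then $G^2$ has a hamiltonian cycle containing distinct edges of $G$ as follows: one at the last vertex of each $Q\in{\cal Q}$, and one at the first vertex of each $Q\in{\cal Q}$ that is not entered. In particular, a one-vertex path that is not entered receives two edges.
\end{support}

\pf We regard each vertex of $U$ as a one-vertex path and give it a left and a right anchor in its closed neighborhood. Let $Q=q_1\dots q_s\in{\cal Q}$. For $i\ge2$ the left anchor of $q_i$ is $q_{i-1}$. The left anchor of $q_1$ is $u$ if $Q$ is entered from $u$, and $q_1$ otherwise. The right anchor of $q_s$ is $q_s$. For $i<s$ the right anchor of $q_i$ will be $q_i$ or $q_{i+1}$.

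Let $M$ be the multigraph on $U$ in which each link and each vertex of $U$ is represented by an edge joining its two anchors. For $i=1,\dots,s-1$ in turn, choose the right anchor of $q_i$ so that $q_i$ has even degree in $M$; later choices do not affect this degree. Identifying the vertices of each path of ${\cal Q}$ turns $M$ into the quotient with additional loops. Hence $q_s$ has even degree too. For $i<s$, the edge representing $q_{i+1}$ joins $q_i$ to a later vertex of $Q$. So $V(Q)$ lies in one component of $M$, and $M$ is connected because the quotient is.

List the paths represented by the edges of $M$ in the order and direction of an Euler tour. At each junction, two distinct vertices with the same anchor $u$ become consecutive. Both lie in the closed neighborhood of $u$, so we obtain a hamiltonian cycle of $G^2$. If one of the two vertices is $u$ itself, the junction is an edge of $G$ at $u$. Thus each end that is its own anchor receives an edge of $G$, and different such ends receive different edges. \qed

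The paths of ${\cal Q}$ will be taken from the following structures. By {\em legs} from a set $A$ to a subgraph $C$ we mean $|A|$ disjoint paths from $A$ to $C$, each meeting $C$ only in its last vertex, called its {\em foot}. A leg may have length zero.

\begin{support}\label{legs}
Let $G$ be $k$-connected, $k\ge3$, and let $A\subseteq V(G)$.

(i) If $|A|=2k$, then $G$ has a cycle $C$ with legs from $A$ to $C$.

(ii) If $|A|=2k-2$ and $x_1,x_2\notin A$ are distinct, then $G$ has an $x_1x_2$-path $P$ with legs from $A$ to $P$ such that $x_2$ is not a foot.
\end{support}

\pf (i) Let $C$ be a cycle with the largest possible number $j$ of vertices of $A$. Then $j\ge k$ by Theorem \ref{dirac}(ii). Put $t=2k-j$. The vertices of $A$ on $C$ divide it into $j$ segments, each including its ends.

For $a\in A-V(C)$, take $k$ paths from $a$ to $V(C)$ as in Theorem \ref{dirac}(i). No segment contains two of their ends, since otherwise $C$ could be rerouted through $a$ without losing a vertex of $A$. If $r$ of the ends lie in $A$, then $2r+(k-r)\le j$. Hence $k-r\ge t$ of the paths end in $V(C)-A$.

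A set of fewer than $t$ vertices misses some $a\in A-V(C)$, and so it misses one of these paths from $a$. By Menger's theorem, $G-(A\cap V(C))$ has $t$ disjoint paths from $A-V(C)$ to $V(C)-A$. Stop them when they first reach $C$, and add legs of length zero at $A\cap V(C)$.

(ii) Let $P$ be an $x_1x_2$-path with the largest possible number $j$ of vertices of $A$, and put $t=2k-2-j$. There are now $j+1$ segments. For $a\in A-V(P)$, again no segment contains two ends of the paths given by Theorem \ref{dirac}(i). In particular not all vertices of $P$ are ends, so there are $k$ paths. From $2r+(k-r)\le j+1$ we get $k-r\ge t+1$. Thus at least $t$ paths end outside $A\cup\{x_2\}$, and we apply Menger's theorem in $G-(A\cap V(P))-x_2$ as before. \qed

\section{$k$-connected graphs}

\begin{result}\label{main}
Let $k\ge2$. Every $k$-connected graph with $n$ vertices has the $\F_m$ property and the $\HH_m$ property for $3\le m\le\min\{n,2k\}$. For every $n\ge2k+1$ there is a $k$-connected graph with $n$ vertices that has neither the $\F_{2k+1}$ property nor the $\HH_{2k+1}$ property.
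\end{result}

Here is the plan for $k\ge3$. We divide a structure from Lemma \ref{legs} into at most $2k$ paths, each of which can be entered from the preceding one. A link with both anchors on one path does not change any parity in the quotient. A link between consecutive paths can be compensated by omitting or restoring an entry. We therefore try to cover each remaining component by links of these two kinds. Lemma \ref{ports} shows that this can fail only if the component is attached exactly to $k$ alternate paths. Such a component can supply a link between any two of those paths, and we use it to replace a segment of the structure.

\vspace{2mm}
Fix $k\geq3$. Let $\Gamma$ be a graph, whose vertices we call {\em colors}. An independent set of exactly $k$ colors is {\em critical}. We call $\Gamma$ {\em admissible} if, for every critical set $I$, each color outside $I$ has at least two neighbors in $I$. In an admissible graph there is no independent set of size $k+1$, and two critical sets with $k-1$ common colors are equal. We need three examples:
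\begin{itemize}
\item the cycle on $1,\dots,2k$, whose critical sets are the odd and the even colors;
\item the path on $1,\dots,2k-1$, whose only critical set consists of the odd colors;
\item any graph covered by $k-1$ cliques, which has no critical set.
\end{itemize}

Let $H$ be a connected graph with a finite set of {\em ports}. Each port is located at a vertex of $H$ and has a color. Some ports may be declared {\em special}; all of these must have the same color, and this color must lie in no critical set. Two distinct ports are {\em compatible} if their colors are equal or adjacent and they are not both special. Thus pairwise incompatible ports, at most one of them special, have distinct colors forming an independent set.

A vertex is {\em rich} if two compatible ports are located at it. A {\em fan} at $v$ consists of $k$ distinct ports, at most one of them special, and paths in $H$ from $v$ to their locations which pairwise share only $v$. Paths of length zero are allowed. Two ports of the fan can have the same location only if this location is $v$.

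\begin{define}
A cover of $H$ is a spanning path system in $H^2$ in which each end of each path is assigned a port located there, no port being used twice. A path of the cover is good if its two ports are compatible, and $H$ is good if it has a cover by good paths.

For a critical set $I$, we call $H$ $I$-exceptional if all its ports have colors in $I$ and, for any distinct $i,j\in I$, there is a cover in which one path has ports of colors $i$ and $j$ and all other paths are good. We call $H$ exceptional if it is $I$-exceptional for some $I$.
\end{define}

\begin{support}\label{ports}
Let $k\ge3$ and let $\Gamma$ be admissible. If there is a fan at every vertex of $H$ that is not rich, then $H$ is good or exceptional.
\end{support}

\pf We use induction on $|E(H)|$. Note that every rich vertex has a port that is not special.

\case{(1)} {\em Some edge $e$ joins two rich vertices and is not a bridge.}

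Consider a fan at a vertex that is not rich. Stop each of its paths at the first rich vertex, if there is one, and use a non-special port there. This gives a fan in $H-e$. So induction applies to $H-e$, and its covers are covers of $H$.

\case{(2)} {\em Some rich vertex $u$ has degree one.}

Let $c$ be its neighbor. For a port $\pi$ at $u$, obtain $H_\pi$ from $H-u$ by moving $\pi$ to $c$ and discarding the other ports at $u$. A fan path ending at $u$ can be stopped at $c$ and given the port $\pi$. Hence $H_\pi$ satisfies the hypothesis if $\pi$ is not special, and also if $H-u$ carries no special port.

Every cover of $H_\pi$ extends to $H$. If $\pi$ is used, append $u$ at the corresponding end. If not, add $u$ as a good one-vertex path. So we may assume that no $H_\pi$ is good.

Choose a non-special port $\pi_0$ at $u$. By induction $H_{\pi_0}$ is $I$-exceptional for some $I$. Then $H-u$ carries no special port, so by induction every $H_\pi$ is $I_\pi$-exceptional for some $I_\pi$. All colors of $I$ occur in $H_{\pi_0}$. At least $k-1$ of them therefore occur on $H-u$ and belong to $I_\pi$, whence $I_\pi=I$. Thus all ports at $u$ have colors in $I$, and $H$ is $I$-exceptional.

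\vspace{2mm}
From now on we assume that neither (1) nor (2) applies. Then
\begin{equation}\label{poor}
\mbox{for every block $L$ of $H$ and every $w\in V(L)$, some vertex of $L-w$ is not rich,}
\end{equation}
provided that $L$ is an endblock or $L=H$. For if $L=K_2$ and $w$ is its cutvertex, or if $H=K_2$, the other vertex has degree one; and if $L$ is $2$-connected, then $L-w$ contains an edge, which is not a bridge. For an endblock $L=K_2$ we assert and use (\ref{poor}) only with $w=c_L$.

\case{(3)} {\em $H$ has no cutvertex.}

If $H$ is a single vertex, any two ports give a cover with one path. If $H$ is a block, the same holds for any two ports at different vertices, by Lemma \ref{riha}(i), Observation (*) and Lemma \ref{extend}. Suppose that $H$ is not good. Then compatible ports always have the same location. Also some vertex $v$ is not rich; for a block this follows from (\ref{poor}).

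The ports of a fan at $v$ are pairwise incompatible. So their colors form a critical set $I$, and none of them is special. A port with a color outside $I$ would be compatible with two ports of the fan. All three would be located at $v$, and $v$ would be rich. Hence all ports have colors in $I$, and none is special. If $H$ is a single vertex, it is therefore $I$-exceptional.

Let $H$ be a block. All ports of one color are located at one vertex. Suppose that two colors are located at the same vertex $w$. By (\ref{poor}) some vertex $v'\ne w$ is not rich. A fan at $v'$ uses all $k$ colors of $I$ but at most one port at $w$, a contradiction. So different colors have different locations, and $H$ is $I$-exceptional.

\case{(4)} {\em $H$ has a cutvertex.}

We show that $H$ is good. An endblock $L$ is of {\em type 1} if two compatible ports are located at different vertices of $L^\circ$, and of {\em type 2} otherwise.

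Let $L$ be of type 2. By (\ref{poor}) some $v\in L^\circ$ is not rich. At most one path of a fan at $v$ contains $c_L$. Hence $L^\circ$ carries a set $X_L$ of $k-1$ pairwise incompatible ports, at most one of them special.

If $L\ne L'$ are both of type 2, then some port of $X_L$ is compatible with some port of $X_{L'}$. Otherwise we would have $2k-2$ pairwise incompatible ports. If at most one of them is special, their colors form an independent set of size $2k-2>k$. If two are special, we discard one of these two and obtain an independent set of size $2k-3\ge k$ containing the color of the special ports. Both are impossible.

Fix a spanning tree $T$ of $H$. Leave out one endblock of type 2 if their number is odd. Divide the others into pairs $\{L,L'\}$ so that the total length of the $c_Lc_{L'}$-paths in $T$ is least. These paths are edge-disjoint, since two pairs whose paths share an edge could be exchanged to reduce the total length. They avoid the interiors of all endblocks. Order them so that, within each component of their union, each path after the first meets an earlier one. As $T$ is a tree, each path has at most one vertex in common with the union of the earlier ones.

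We now build a path system, treating the pairs in this order. For $\{L,L'\}$, choose compatible ports at $p\in L^\circ$ and $p'\in L'^\circ$. By Lemma \ref{riha}(i) there is a $pc_L$-path in $L$ that contains a vertex $b\in L^\circ$ and all its neighbors, and there is a similar $c_{L'}p'$-path in $L'$. Join them by the $c_Lc_{L'}$-path of $T$. If this middle part contains a vertex used earlier, omit that vertex. The result is a $pp'$-path of $H^2$, which we add to the system.

Then we treat the endblocks $L$ of type 1 one at a time. Such an $L$ is $2$-connected. Let $p\ne q$ in $L^\circ$ carry compatible ports. If $c_L$ is not yet used, add the $pq$-path given by Lemma \ref{riha}(i) with $c=c_L$. If $c_L$ is already used, add the path given by Lemma \ref{riha}(ii), omitting $c_L$ if it occurs.

Let $W$ be the vertex set of the resulting system. Each of its paths consists of one or two paths of $H$, and each of these contains a vertex with all its neighbors in $W$. So condition (a) of Lemma \ref{extend} holds by Observation (*). Condition (b) holds by construction, and $|W|\ge2$ since $H$ has at least two endblocks. Lemma \ref{extend} now gives a cover by good paths. \qed

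We apply Lemma \ref{ports} in the following setting. Let $G$ be $k$-connected, and let $U$, with $|U|\ge k$, be the vertex set of disjoint paths $Q_i$ indexed by some or all colors of an admissible graph $\Gamma$. The vertices of $Q_i$ receive color $i$. We may distinguish one vertex $z\in U$ whose color lies in no critical set.

Let $H$ be a component of $G-U$. For each edge $vu$ with $v\in V(H)$ and $u\in U$, put a port at $v$ with the color of $u$; it is special if $u=z$. By Theorem \ref{dirac}(i) there is a fan at every vertex of $H$. A cover of $H$ is then a partition of $V(H)$ into links. Call a link {\em short} if the colors of its anchors are equal or adjacent and its anchors are not both $z$.

\begin{deduce}\label{links}
(i) If no component of $G-U$ is exceptional, then $V(G)-U$ can be partitioned into short links.

(ii) Let $\Gamma$ be the path on $1,\dots,2k-1$, let some component of $G-U$ be exceptional, and let $i\ne j$ be odd colors. Then $V(G)-U$ can be partitioned into short links and further links, where the further links form a trail from $Q_i$ to $Q_j$ in the quotient using only paths of odd index.
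\end{deduce}

\pf Part (i) is immediate from Lemma \ref{ports}. For (ii), let $H_1,\dots,H_s$ be the exceptional components. There are $k\ge3$ odd colors, so we can choose odd colors $i=i_0,i_1,\dots,i_s=j$ with $i_{r-1}\ne i_r$ for all $r$. Cover $H_r$ by short links and one link between $Q_{i_{r-1}}$ and $Q_{i_r}$. All other components are good. \qed

\vspace{3mm}\noindent
{\bf Proof of Theorem \ref{main}.}

For the last assertion take $K_{k,n-k}$, the natural extension of the examples for $k=2$ in \cite{ef1,ef2}. Each of its edges meets the class of size $k$. So a hamiltonian cycle of the square contains at most $2k$ of these edges, and a hamiltonian path with both ends in that class contains at most $2k-2$. Hence both $\HH_{2k+1}$ and $\F_{2k+1}$ fail.

Now let $G$ be $k$-connected. If $n\le2k-1$, then $G$ itself is hamiltonian connected by Theorem \ref{ore}, and both properties follow. If $n\ge2k$, it suffices to prove $\HH_{2k}$ and $\F_{2k}$. By Theorem \ref{two} we may assume that $k\ge3$.

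\case{Part I: the $\HH_{2k}$ property.}

Let $A=\{a_1,\dots,a_{2k}\}$ be the prescribed set, and take a cycle $C$ with legs as in Lemma \ref{legs}(i). Number $A$ so that the feet $f_1,\dots,f_{2k}$ occur in this order along $C$, with indices modulo $2k$. Let $F_i$ be the leg of $a_i$, directed from $f_i$ to $a_i$. Let $Q_i$ start at the successor of $f_{i-1}$ on $C$, follow $C$ to $f_i$, and then follow $F_i$. Once links have been chosen, we use the following rule:
\begin{equation}\label{rule}
\begin{array}{c}
\mbox{enter $Q_i$ from $f_{i-1}$ if and only if}\\
\mbox{the number of links between $Q_{i-1}$ and $Q_i$ is even.}
\end{array}
\end{equation}
The rule makes the number of edges between $Q_{i-1}$ and $Q_i$ in the quotient odd. Let $U$ be the vertex set of the paths $Q_i$, let $\Gamma$ be the cycle on $1,\dots,2k$, and distinguish no vertex.

Suppose first that no component of $G-U$ is exceptional. Use Corollary \ref{links}(i), and apply (\ref{rule}) for all $i$. Apart from loops, the quotient is a cycle with odd edge multiplicities. Lemma \ref{euler} gives the required hamiltonian cycle.

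Suppose now that a component $H$ is $I$-exceptional. By shifting the indices we may assume that $I$ consists of the odd colors. Remove $Q_{2k}$ from the family, and prolong $Q_1$ at its beginning by the reverse of $F_{2k}$. Thus $Q_1$ now runs from $a_{2k}$ to $a_1$, and the vertices of $C$ strictly between $f_{2k-1}$ and $f_{2k}$ leave $U$. Replace $\Gamma$ by the path on $1,\dots,2k-1$.

Since $H$ had no neighbor on $Q_{2k}$, it is still a component of $G-U$, with the same ports, and it is still exceptional. Use Corollary \ref{links}(ii) with a trail from $Q_1$ to $Q_{2k-1}$. Apply (\ref{rule}) for $2\le i\le2k-1$, and do not enter $Q_1$. The quotient is connected and has even degrees. Lemma \ref{euler} gives distinct edges of $G$ at the last vertices $a_1,\dots,a_{2k-1}$ and at the first vertex $a_{2k}$ of $Q_1$, as required.

\case{Part II: the $\F_{2k}$ property.}

Put $\ell=2k-2$. Let $x_1,x_2$ be the prescribed ends, and let $A=\{a_1,\dots,a_\ell\}$ be the set of the other prescribed vertices. As in \cite{cef}, form $G^+$ by adding a new vertex $y$ adjacent to $x_1$ and $x_2$. We shall apply Lemma \ref{euler} in $G^+$ so that $Q_0=y$ is a one-vertex path that is not entered, and each $a_i$ is the last vertex of a path. The resulting cycle contains $yx_1$, $yx_2$ and distinct edges of $G$ at $a_1,\dots,a_\ell$. Deleting $y$ gives the required path. Indeed, the only edge of $(G^+)^2-y$ that may be absent from $G^2$ is $x_1x_2$, and the path does not use it.

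Take $P$ and legs as in Lemma \ref{legs}(ii), with feet $f_1,\dots,f_\ell$ in order from $x_1$, and with $F_i$ directed from $f_i$ to $a_i$. Define $Q_1,\dots,Q_{\ell-1}$ as in Part I, except that $Q_1$ starts at $x_1$. Let $Q^*$ start at $x_2$, follow $P$ backwards to $f_\ell$, and then follow $F_\ell$.

In all cases below, Corollary \ref{links} is applied in $G$ to the paths other than $Q_0$. We always enter $Q_1$ from $y$ and apply (\ref{rule}) for $2\le i\le\ell-1$. Thus consecutive members of $Q_0,Q_1,\dots,Q_{\ell-1}$ are joined by an odd number of edges in the quotient.

\case{Case (A):} $f_{\ell-1}f_\ell\notin E(P)$.

Let $Q_\ell$ be the part of $P$ strictly between $f_{\ell-1}$ and $f_\ell$, and put $Q_{\ell+1}=Q^*$. Let $\Gamma$ be the path on $1,\dots,\ell+1=2k-1$. Distinguish the last vertex $z$ of $Q_\ell$; this is allowed because $\ell$ is even.

\case{(A1)} {\em Some component is exceptional.} This component has no neighbor on $Q_\ell$. Remove $Q_\ell$ from the family and its vertices from $U$, so that no vertex is distinguished any more. The component keeps its ports and remains exceptional. Use Corollary \ref{links}(ii) with a trail from $Q_{\ell-1}$ to $Q_{\ell+1}$, and enter $Q_{\ell+1}$ from $y$. Then Lemma \ref{euler} applies.

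\case{(A2)} {\em No component is exceptional.} Use Corollary \ref{links}(i), and enter $Q_{\ell+1}$ from $y$. Let $\alpha$ and $\beta$ be the numbers of links from $Q_\ell$ to $Q_{\ell-1}$ and to $Q_{\ell+1}$, respectively. If $\beta$ is odd, apply (\ref{rule}) for $i=\ell$. If $\beta$ is even and $\alpha$ is odd, reverse $Q_\ell$ and enter it from $f_\ell$. In both situations Lemma \ref{euler} applies. If $\alpha$ and $\beta$ are even, put $S=Q_\ell$, $u=f_{\ell-1}$ and $z^+=f_\ell$, and go to the final step below.

\case{Case (B):} $f_{\ell-1}f_\ell\in E(P)$.

Put $Q_\ell=F_\ell$, and let $Q_{\ell+1}$ be the part of $P$ after $f_\ell$. It is nonempty since $f_\ell\ne x_2$. Let $\Gamma$ be the path on $1,\dots,\ell+1$ together with the edge joining $\ell-1$ and $\ell+1$. It is covered by the $k-1$ cliques
$$\{1,2\},\ \dots,\ \{\ell-3,\ell-2\},\ \{\ell-1,\ell,\ell+1\},$$
so it has no critical set. Distinguish $z=x_2$ and use Corollary \ref{links}(i). Let $\alpha$ be the number of links between $Q_{\ell-1}$ and $Q_\ell\cup Q_{\ell+1}$. Let $\beta$ be the number of links between $Q_{\ell-1}\cup Q_\ell$ and $Q_{\ell+1}$.

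\case{(B1)} {\em $\alpha$ is odd.} Replace $Q_\ell$ and $Q_{\ell+1}$ by $Q^*$, which has the same vertices, and enter it from $y$. Then Lemma \ref{euler} applies.

\case{(B2)} {\em $\alpha$ is even.} Enter $Q_\ell$ from $f_{\ell-1}$. Then $Q_1,\dots,Q_{\ell-1}$ have even degree. If $\beta$ is odd, reverse $Q_{\ell+1}$ and enter it from $y$. Now $Q_0$ and $Q_{\ell+1}$ have even degree, hence so does $Q_\ell$, and Lemma \ref{euler} applies. If $\beta$ is even, put $S=Q_{\ell+1}$, $u=f_\ell$ and $z^+=y$, and go to the final step.

\case{The final step.} The two remaining situations have the following properties in common.
\begin{itemize}
\item $S$ is a subpath of $P$ that contains no vertex of $A$ and is not entered. Its first vertex is adjacent to $u$, and its last vertex $z$ is adjacent to $z^+$.
\item The quotient remains connected when $S$ is deleted. Its vertices of odd degree are exactly the two paths containing $u$ and $z^+$.
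\item No link has both anchors at $z$.
\end{itemize}

Remove $z$ from $S$ and from $U$. Let $d$ be the number of links anchored at $z$. Arrange them in pairs, with one left over if $d$ is odd. Join the two links of each pair at their ends anchored at $z$; these ends are adjacent in $G^2$. If $d$ is odd, append $z$ to the remaining link and anchor this new end at $z^+$. If $d$ is even, add $z$ as a one-vertex link whose anchors are $z^+$ and the predecessor of $z$ on $P$. Finally, if $S-z$ is nonempty, enter it from $u$.

The degree of the path containing $z^+$ has increased by one. So has the degree of the path containing $u$. If $S-z$ is nonempty, this is due to the new entry. If $S=z$, then $d$ was the degree of $S$ and hence even, so the new one-vertex link is anchored at $u$. All other paths different from $S$ keep their degrees. It follows that $S-z$, if nonempty, has even degree as well.

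The new quotient is connected, because the edges not incident to $S$ are unchanged and $S-z$, if nonempty, is entered. So Lemma \ref{euler} applies, and Theorem \ref{main} is proved. \qed

We close with an application, which for $k=2$ appears in \cite{ef1}. A {\em block chain} is a connected graph whose block-cutvertex graph is a path. A single block counts as a block chain and as its own endblock.

\begin{deduce}
Let $B$ be $k$-connected, $k\ge2$, and let $D_1,\dots,D_m$, $m\le2k$, be disjoint block chains. Suppose that each $D_i$ meets $B$ in exactly one vertex $v_i$, which lies in an endblock of $D_i$ and is not a cutvertex of $D_i$. Then the square of $B\cup D_1\cup\dots\cup D_m$ is hamiltonian. This fails in general for $m=2k+1$.
\end{deduce}

\pf By Theorem \ref{main}, $B^2$ has a hamiltonian cycle containing distinct edges $v_iw_i\in E(B)$. Apply Lemma \ref{extend} to $D_i$ with the pendant edge $v_iw_i$ added, starting from the one path $v_iw_i$. Substituting the resulting paths for the edges $v_iw_i$ gives the required cycle.

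For the last assertion, attach a path $vv'v''$ at each vertex $v$ of the larger class of $K_{k,2k+1}$. A hamiltonian cycle of the square must contain $vv''v'$, and so it must join $v'$ to the smaller class. This requires $2k+1$ edges of the cycle at $k$ vertices, which is impossible. \qed

\end{document}
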